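\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Mmin}{M_{\min}}
\newcommand{\Mmax}{M_{\max}}
\newcommand{\sd}{\mathbin{\Delta}}

\title{Exact Matching and Independence Number:\\ A Short Proof of the FPT Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact matching problem asks for a perfect matching with exactly $k$ red edges in a graph with red and blue edges. El Maalouly, Steiner and Wulf (ISAAC 2023) reduced it, in deterministic FPT time parameterized by the independence number, to finding a perfect matching whose number of red edges is at most $k$ and has the parity of $k$. They also obtained an FPT algorithm for bipartite graphs, parameterized by the bipartite independence number. We prove both theorems by one short argument. The algorithm makes a single oracle call, moves the resulting matching greedily in a fixed direction, and searches a ball around the point where it stops. Its analysis rests on one application of Ramsey's theorem and one double count over walks of length five.
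\end{abstract}

\section{Introduction}

An instance of the \emph{Exact Matching Problem} (EM) consists of a graph $G$, a coloring of its edges with red and blue, and an integer $k$. The task is to find a perfect matching with exactly $k$ red edges, or to report that there is none. The problem is due to Papadimitriou and Yannakakis~\cite{PY}. Mulmuley, Vazirani and Vazirani~\cite{MVV} solved it in randomized polynomial time, and derandomizing their result for general graphs is a long-standing open problem.

\medskip\noindent\textbf{Previous work.}
Karzanov~\cite{Karzanov} settled the cases of complete and complete bipartite graphs. Two parameters measure how far a graph is from these. The \emph{independence number} $\alpha$ is the maximum size of an independent set. The \emph{bipartite independence number} $\beta$ of a graph with a given bipartition is the largest $b$ for which some independent set has $b$ vertices on each side. El Maalouly and Steiner~\cite{ES} gave XP algorithms for both parameters. El Maalouly, Haslebacher and Wulf~\cite{EHW} extended these to further dense classes by local search, and Wang~\cite{Wang} gave a unified exposition of the tools for dense graphs.

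Two recent preprints take algebraic routes. Du~\cite{Du} announces a polynomial-time algorithm for all bipartite graphs, based on a long induction over braces. This would contain the bipartite theorem below, but not the general one. Goel~\cite{Goel} derives a deterministic $2^{n^{o(1)}}$-time algorithm from newly announced lower bounds for the permanent. We use neither.

\medskip\noindent\textbf{The parity relaxation.}
In \emph{Bounded Correct Parity Matching} (BCPM), the number of red edges in the perfect matching only has to be at most $k$ and congruent to $k$ modulo $2$. The two main theorems of El Maalouly, Steiner and Wulf~\cite{ESW} are an FPT reduction from EM to BCPM parameterized by $\alpha$, and an FPT algorithm for bipartite EM parameterized by $\beta$. Murakami and Yamaguchi~\cite{MY} later built on this reduction. The proof in~\cite{ESW} is the closest earlier work, and we know of no simpler one. It maintains two matchings through three phases, and bounds two symmetric differences, one color at a time. For this it imports a chain of lemmas from~\cite{ES} on skips, bundles and sign-alternating paths, with a parallel version for bipartite graphs. To manage with one oracle call, it also uses Lov\'asz's algorithm for the linear hull of the perfect matchings~\cite{Lovasz}.

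\medskip\noindent\textbf{Our results.}
We reprove both main theorems of~\cite{ESW}, including the restriction to one oracle call. The proof is simpler in three respects.
\begin{itemize}
\item A single counting identity replaces the structure theory of alternating cycles. It shows that a matching with nearly $k$ red edges is close to a solution (if one exists), or has many disjoint alternating $4$-cycles that all change its number of red edges in the same direction (Lemma~\ref{lem:main}).
\item The algorithm updates only one matching, by one rule. It needs nothing about the linear hull of the perfect matchings.
\item General and bipartite graphs are treated together. The parameters $\alpha$ and $\beta$ enter only through one short Ramsey argument (Lemma~\ref{lem:ramsey}).
\end{itemize}
As a by-product, the radius of the final search is $2^{O(\alpha)}$, where~\cite{ESW} states $2^{\alpha^{O(1)}}$.

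Several ideas are inherited. Our shortcuts are a variant of the skips of~\cite{ES}. Finding them by Ramsey's theorem, and cancelling their weights against each other at a closest solution, also come from~\cite{ES}. From~\cite{ESW} we take the use of parity-preserving steps, and the observation that a skip of nonzero weight on a monochromatic path yields an alternating cycle of small weight. The final search is the color-coding step of~\cite{E}. The new ingredients are the counting identity and the greedy walk that exploits it.

Statements marked $\star$ are known algorithmic subroutines. The appendix proves them in full.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple graph on $n\geq 2$ vertices. We abbreviate perfect matching as PM. Put $r(e)=1$ for a red edge and $r(e)=0$ for a blue edge, and let $r(F)=\sum_{e\in F}r(e)$. A \emph{solution} is a PM $N$ with $r(N)=k$. The \emph{distance} between two PMs is
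\[
d(M,N)=|M\setminus N|=\tfrac12|M\sd N|.
\]
This is a metric, and $|r(M)-r(N)|\le d(M,N)$. The set $M\sd N$ is a union of disjoint cycles that alternate between $M$ and $N$. For walks, cycles and collections of them, \emph{disjoint} always means vertex-disjoint.

We use two classical facts. First, PMs that minimize and maximize $r$ can be found in polynomial time~\cite{Edmonds}. Second, if the pairs of a set of size $c^{cm}$ are colored with $c\ge2$ colors, then some $m$ elements have all their pairs of the same color (Ramsey's theorem, see~\cite{GRS}).

As in the algorithm of~\cite{ESW}, the parameter is given with the input; any upper bound on it will do. Let $m=\alpha+1$ in the general setting and $m=2\beta+2$ in the bipartite setting, and put
\[
s=6^{6m},\qquad t=6s.
\]

\section{An FPT Reduction from EM to BCPM}

This section proves the following two theorems. All algorithms are deterministic.

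\begin{theorem}\label{thm:alpha}
EM can be solved in time $2^{2^{O(\alpha)}}n^{O(1)}$ with at most one call to an oracle for BCPM.
\end{theorem}

\begin{theorem}\label{thm:beta}
On bipartite graphs, EM can be solved in time $2^{2^{O(\beta)}}n^{O(1)}$ without an oracle.
\end{theorem}

Everything up to the end of Section~\ref{sec:general} holds in both settings. Section~\ref{sec:bipartite} then removes the oracle for bipartite graphs.

\subsection{A Tool from Prior Work}

A ball around a given PM can be searched by color coding~\cite{AYZ}.

\begin{proposition}[$\star$, cf.~\cite{E}]\label{prop:ball}
Given a PM $M$ and an integer $L\ge1$, one can find a solution within distance $L$ of $M$, or determine that there is none, in time $2^{O(L)}n^{O(1)}$.
\end{proposition}

\subsection{The Algorithm}\label{sec:algorithm}

The algorithm starts with at most $k$ red edges and the correct parity. It then approaches a PM with as many red edges as possible, for as long as it can keep both properties.

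\begin{description}
\item[Step 1.] Compute PMs $\Mmin$ and $\Mmax$ minimizing and maximizing $r$. Answer ``No'' unless they exist and $r(\Mmin)\le k\le r(\Mmax)$. Arrange that
\begin{equation}\label{eq:half}
k-r(\Mmin)\le r(\Mmax)-k.
\end{equation}
If necessary, do this by exchanging the two colors, which replaces $k$ by $n/2-k$ and exchanges $\Mmin$ with $\Mmax$.
\item[Step 2.] Ask the oracle for a PM $M$ with $r(M)\le k$ and $r(M)\equiv_2 k$. Answer ``No'' if there is none.
\item[Step 3.] As long as there is a PM $M'$ with
\[
d(M,M')\le 8,\qquad d(M',\Mmax)<d(M,\Mmax),\qquad r(M')\le k,\qquad r(M')\equiv_2 k,
\]
replace $M$ by $M'$.
\item[Step 4.] Use Proposition~\ref{prop:ball} to look for a solution within distance $81t$ of $M$. Output it if one is found, and answer ``No'' otherwise.
\end{description}

\subsection{The Main Lemmas}

Two disjoint walks of length five form a \emph{ladder} if, after possibly reversing them, they can be written as $v_1\dots v_6$ and $v_1'\dots v_6'$ with $v_iv_i'\in E$ for all $i$. The edges $v_iv_i'$ are the \emph{rungs}. A walk may repeat vertices.

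\begin{lemma}\label{lem:ramsey}
Among any $s$ pairwise disjoint walks of length five, two form a ladder.
\end{lemma}

\begin{proof}
Suppose not. In the general setting, orient the walks arbitrarily. Color each pair of walks with an index $i\in\{1,\dots,6\}$ for which their $i$-th vertices are nonadjacent. By Ramsey's theorem, some $\alpha+1$ walks have all their pairs colored with the same $i$. Their $i$-th vertices form an independent set, a contradiction.

In the bipartite setting, orient all walks to start on the same side, and list them in any order. Color each pair with an index $i$ for which the $i$-th vertex of the earlier walk is nonadjacent to the $(7-i)$-th vertex of the later one. Some $2\beta+2$ walks have all their pairs colored with the same $i$. Take the $i$-th vertices of the first $\beta+1$ of them and the $(7-i)$-th vertices of the others. These two sets lie on opposite sides and have no edge between them, a contradiction.
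\end{proof}

Let $(M,N)$ be an ordered pair of PMs. The \emph{segment} of an edge $e\in M\setminus N$ is the walk $P=v_1\dots v_6$ that runs along a cycle of $M\sd N$ and has middle edge $v_3v_4=e$. Thus $v_1v_2,v_3v_4,v_5v_6\in M$ and $v_2v_3,v_4v_5\in N$. The vertices $v_2,\dots,v_5$ are distinct, while the two \emph{end edges} $v_1v_2$ and $v_5v_6$ coincide if the cycle has length four. We identify a segment with its reversal, so the pair has $d(M,N)$ segments.

\begin{lemma}\label{lem:ladders}
From any $t$ segments of $(M,N)$ one can form two disjoint ladders. From any $11t$ segments one can form $t$ disjoint ladders.
\end{lemma}

\begin{proof}
A segment meets at most four others, so any $5(s+2j)$ segments include $s+2j$ disjoint ones. Applying Lemma~\ref{lem:ramsey} repeatedly gives $j$ disjoint ladders. Finally, $5(s+4)\le t$ and $5(s+2t)\le 11t$.
\end{proof}

\begin{figure}[ht]
\centering
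\begin{tikzpicture}[x=1.5cm,y=1.1cm]
\foreach \i in {1,3,4,6} {\draw[gray] (\i,0)--(\i,1);}
\foreach \i in {2,5} {\draw[gray,line width=2.2pt] (\i,0)--(\i,1);}
\foreach \y in {0,1} {
  \draw[thick] (1,\y)--(2,\y) (3,\y)--(4,\y) (5,\y)--(6,\y);
  \draw[thick,dashed] (2,\y)--(3,\y) (4,\y)--(5,\y);
}
\foreach \i in {1,...,6} {
  \fill (\i,1) circle (2pt) node[above=2pt] {$v_{\i}$};
  \fill (\i,0) circle (2pt) node[below=2pt] {$v'_{\i}$};
}
\end{tikzpicture}
\caption{A ladder of two segments. Horizontal edges are solid for $M$ and dashed for $N$. The shortcut replaces the dashed edges by the two middle edges and the two thick rungs. The two outermost squares are $M$-alternating.}
\label{fig:ladder}
\end{figure}

Suppose that segments $P=v_1\dots v_6$ and $P'=v_1'\dots v_6'$ form a ladder (Figure~\ref{fig:ladder}). Its \emph{shortcut} modifies $N$ by replacing
\[
v_2v_3,\ v_4v_5,\ v_2'v_3',\ v_4'v_5'\qquad\text{with}\qquad v_3v_4,\ v_3'v_4',\ v_2v_2',\ v_5v_5'.
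\]
Both quadruples cover the same eight vertices, so the result is a PM. It is within distance $4$ of $N$. It is also strictly closer to $M$ than $N$ is, because it gains edges of $M$ and loses none. The \emph{weight} of the ladder is the resulting change in $r(N)$, namely
\begin{equation}\label{eq:weight}
g(P)+g(P')+r(v_2v_2')+r(v_5v_5'),\qquad\text{where } g(P)=r(v_3v_4)-r(v_2v_3)-r(v_4v_5).
\end{equation}
It lies between $-4$ and $4$. Shortcuts of disjoint ladders can be applied together, and their weights add.

A \emph{switch} of a PM $M$ is an $M$-alternating $4$-cycle $C$. Its weight is $r(M\sd C)-r(M)$, and we call the switch \emph{positive} or \emph{negative} according to the sign of this weight.

\begin{lemma}\label{lem:switch}
Let $j\ge0$ be even. If $M$ has $j$ disjoint positive (resp.\ negative) switches, then some PM within distance $2j$ of $M$ has $r(M)+j$ (resp.\ $r(M)-j$) red edges.
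\end{lemma}

\begin{proof}
The weights have absolute value $1$ or $2$. Say that $a$ of them have absolute value $2$. If $2a\ge j$, use $j/2$ of these switches. Otherwise use all $a$ of them, and $j-2a$ of the remaining $j-a$.
\end{proof}

We come to the main lemma. At a closest solution, shortcuts cannot cancel each other. A double count then shows that many segments are balanced in a suitable sense, and ladders of balanced segments contain the switches we need.

\begin{lemma}\label{lem:main}
Let $M$ be a PM with $|r(M)-k|\le t$. Suppose that a solution exists, but none within distance $81t$ of $M$. Then $M$ has $t$ disjoint positive switches or $t$ disjoint negative switches.
\end{lemma}

\begin{proof}
Let $N$ be a solution closest to $M$, and consider the segments of $(M,N)$. There are more than $81t$ of them. By the choice of $N$,
\begin{equation}\label{eq:nozero}
\text{no nonempty set of disjoint ladders has total weight }0.
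\end{equation}
For a segment $P=v_1\dots v_6$, put
\[
h(P)=2g(P)+r(v_1v_2)+r(v_5v_6)\in\{-4,\dots,4\}.
\]
Over all segments, each edge of $M\setminus N$ occurs once as a middle edge and twice as an end edge, and each edge of $N\setminus M$ occurs twice. Hence
\begin{equation}\label{eq:sum}
\sum_P h(P)=4\,r(M\setminus N)-4\,r(N\setminus M)=4\,(r(M)-k)\in[-4t,4t].
\end{equation}

\emph{Few segments have $h\neq0$.}
If $h(P)>0$ then $g(P)\ge0$, and if $h(P)<0$ then $g(P)\le-1$. So by~\eqref{eq:weight} and~\eqref{eq:nozero}, a ladder of two segments with $h>0$ has weight in $\{1,\dots,4\}$, and a ladder of two segments with $h<0$ has weight in $\{-4,\dots,-1\}$.

Suppose that each sign of $h$ occurs on at least $11t$ segments. Lemma~\ref{lem:ladders} gives $t$ disjoint ladders of positive weight and $t$ disjoint ladders of negative weight. Four of the positive ones have the same weight $a$. These four meet at most $48$ of the negative ones, and four of the remaining negative ones have the same weight $-b$. Since $a,b\le4$, we can take $b$ ladders of weight $a$ and $a$ ladders of weight $-b$, contradicting~\eqref{eq:nozero}.

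Thus one sign occurs on fewer than $11t$ segments, and these contribute less than $44t$ in absolute value to~\eqref{eq:sum}. The other sign therefore occurs on fewer than $48t$ segments. This leaves more than $81t-59t=22t$ segments with $h=0$.

\emph{Segments with $h=0$ give switches.}
If $h(P)=0$, then $r(v_1v_2)+r(v_5v_6)$ is even. So $r(v_1v_2)=r(v_5v_6)=c$ for some $c\in\{0,1\}$, and $g(P)=-c$. At least $11t$ such segments share the same $c$, and Lemma~\ref{lem:ladders} forms $t$ disjoint ladders from them. Each of these has weight $r(v_2v_2')+r(v_5v_5')-2c$, which is nonzero by~\eqref{eq:nozero}. By symmetry we may assume $r(v_2v_2')\ne c$. The cycle $v_1v_2v_2'v_1'$ is then a switch of $M$ of weight
\[
r(v_1v_1')+r(v_2v_2')-2c,
\]
which is positive if $c=0$ and negative if $c=1$. The $t$ switches obtained in this way are disjoint.
\end{proof}

\subsection{The Theorem for General Graphs}\label{sec:general}

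\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Step~3 makes at most $n/2$ replacements, and each can be found by trying the $O(n^8)$ PMs within distance $8$ of $M$. So Steps~1--3 take polynomial time, apart from the oracle call. Step~4 takes time $2^{O(t)}n^{O(1)}$, where $t=2^{O(m)}$.

Any matching that is output is a solution, and the negative answers in Steps~1 and~2 are clearly correct. Let $M$ be the matching at the end of Step~3, so that $k-r(M)$ is even and nonnegative. Suppose for a contradiction that a solution exists, but none within distance $81t$ of $M$. We claim that
\begin{equation}\label{eq:claim}
k-r(M)\le t,\quad\text{and $M$ does not have $t$ disjoint negative switches.}
\end{equation}

\emph{Case 1: $d(M,\Mmax)<t$.}
Then $k-r(M)\le r(\Mmax)-r(M)<t$. Moreover, by~\eqref{eq:half},
\[
r(M)-r(\Mmin)\le k-r(\Mmin)\le r(\Mmax)-k\le r(\Mmax)-r(M)<t.
\]
Using $t$ disjoint negative switches of $M$ would give a PM with fewer red edges than $\Mmin$. So~\eqref{eq:claim} holds.

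\emph{Case 2: $d(M,\Mmax)\ge t$.}
By Lemma~\ref{lem:ladders}, the segments of $(\Mmax,M)$ form two disjoint ladders. One of the two weights, or else their sum, is even. Applying the corresponding shortcuts to $M$ gives a PM $M'$ that is closer to $\Mmax$ and has $d(M,M')\le8$ and $r(M')\equiv_2k$. Since Step~3 stopped at $M$, we have $r(M')>k$. Hence $k-r(M)$ and $r(M')-k$ both lie between $0$ and $8$.

Suppose that $M$ has $t$ disjoint negative switches. At most $8$ of them contain an edge of $M\setminus M'$, and the others, at least $t-8\ge8$ in number, are negative switches of $M'$. Lemma~\ref{lem:switch} gives a solution within distance $16$ of $M'$, hence within distance $24$ of $M$, which we excluded. So~\eqref{eq:claim} holds again.

By~\eqref{eq:claim} and Lemma~\ref{lem:main}, $M$ has $t$ disjoint positive switches. Lemma~\ref{lem:switch} with $j=k-r(M)$ now gives a solution within distance $2t$ of $M$, a contradiction.
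\end{proof}

\subsection{The Theorem for Bipartite Graphs}\label{sec:bipartite}

For bipartite graphs the oracle can be implemented directly. This follows from~\cite{AWZ}. The elementary algorithm in the appendix is the one described in~\cite{JSY,ESW}.

\begin{proposition}[$\star$]\label{prop:bcpm}
On bipartite graphs, BCPM can be solved in polynomial time.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Run the algorithm of Section~\ref{sec:algorithm} with $m=2\beta+2$. The proof of Theorem~\ref{thm:alpha} applies word for word. The oracle is called on $G$ itself, possibly with the colors exchanged, so Proposition~\ref{prop:bcpm} answers the call.
\end{proof}

\section{Conclusion and Open Problems}

The reduction needs only one property of the graph, namely that any sufficiently many disjoint walks of length five include a ladder. It therefore works in time $2^{O(s)}n^{O(1)}$ for every graph that satisfies Lemma~\ref{lem:ramsey} with a given $s\ge20$.

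Two questions remain. The oracle is used only to supply the starting point of Step~3. Can such a starting point be found in FPT time parameterized by $\alpha$? By Theorem~\ref{thm:alpha}, this would make EM fixed-parameter tractable on general graphs. Second, Ramsey's theorem makes our search radius exponential in the parameter. Is there an equally short proof that gives a polynomial radius?

\appendix
\section{Proofs of the Two Subroutines}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
We may assume $L\le|M|$. By~\cite{NSS}, one can construct in time $2^{O(L)}n^{O(1)}$ a family of labelings $\lambda\colon M\to\{1,\dots,L\}$ such that every set of at most $L$ edges of $M$ receives distinct labels under some member of the family.

For each $\lambda$, build a digraph on the states $(S,U,j)$, where $S\subseteq\{1,\dots,L\}$, $U\subseteq V$, $|U|\le4$ and $0\le j\le n/2$. Viewing edges as sets of two vertices, we allow two kinds of moves between states:
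\begin{itemize}
\item \emph{delete} an edge $e\in M$ with $\lambda(e)\notin S$, and go to $(S\cup\{\lambda(e)\},\,U\cup e,\,j-r(e))$;
\item \emph{insert} an edge $e\in E$ with $e\subseteq U$, and go to $(S,\,U\setminus e,\,j+r(e))$.
\end{itemize}
The digraph has size $2^Ln^{O(1)}$. Search it for a path from $(\emptyset,\emptyset,r(M))$ to a state of the form $(S,\emptyset,k)$.

Suppose that we find such a path, and perform its moves on $M$. The labels prevent any edge from being deleted twice. So at every stage we have a matching with $j$ red edges whose set of uncovered vertices is $U$. The final matching is a solution within distance $|S|\le L$ of $M$.

Conversely, let $N$ be a solution with $d(M,N)\le L$, and choose $\lambda$ injective on $M\setminus N$. Go around the cycles of $M\sd N$ one at a time, deleting the edges of $M$ in order and inserting each edge of $N$ as soon as both its ends are uncovered. At most four vertices are uncovered at any time, so this gives a path of the required kind.
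\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bcpm}]
It suffices to minimize $r$ over the PMs of the correct parity, and to compare the result with $k$. Compute $\Mmin$. We are done if it does not exist or has the correct parity, so assume otherwise.

Let $A$ and $B$ be the two sides. Direct each edge $e\in\Mmin$ from $A$ to $B$ with cost $-r(e)$, and every other edge $e$ from $B$ to $A$ with cost $r(e)$. The directed cycles $C$ are exactly the $\Mmin$-alternating cycles, and $C$ has cost $r(\Mmin\sd C)-r(\Mmin)\ge0$. A PM of the correct parity differs from $\Mmin$ by disjoint directed cycles. One of them has odd cost, and dropping the others does not increase $r$. It therefore suffices to find a directed cycle $C$ of minimum odd cost, if there is one, and to take $\Mmin\sd C$.

Form a digraph on $V\times\mathbb Z_2$ by replacing each arc $u\to v$ of cost $c$ with the two arcs $(u,i)\to(v,i+c)$ of cost $c$. Its cycles project to closed walks, so none has negative cost. For every $v$, use the Bellman--Ford algorithm to find a cheapest path from $(v,0)$ to $(v,1)$. If no such path exists for any $v$, there is no cycle of odd cost. Otherwise, the cheapest of these paths projects to a closed walk of minimum odd cost. Split this walk into directed cycles. All of them have nonnegative cost and one has odd cost, so that one is the required cycle.
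\end{proof}

\end{document}
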